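# The Nyquist rate of super-wavelets and poly-Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all hyperbolic lattices $\{a^m(bl+i)\}$ that are sampling or interpolating for the poly-Bergman space of order $n$ with weight $y^\alpha$. The lattice is sampling if and only if $b\log a<4\pi/(n(n+\alpha))$, and interpolating if and only if the opposite strict inequality holds. Equivalently, we determine the frame set of the Laguerre super-wavelets. This is the wavelet counterpart of the Gröchenig–Lyubarskii theorem on Hermite superframes. We also prove sharp necessary density conditions for arbitrary separated sets, and show that density alone does not imply sampling.

## 1. Introduction

Let $\mathbb H=\{z=x+iy:y>0\}$, and write $y_\lambda=\operatorname{Im}\lambda$. For $n\ge1$ and $\alpha>-1$, the poly-Bergman space $\mathbf A^n_\alpha$ consists of the functions $F$ on $\mathbb H$ with
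$$\bar\partial^{\,n}F=0,\qquad \|F\|^2=\int_{\mathbb H}|F|^2y^\alpha\,dx\,dy<\infty .$$
A set $\Lambda\subset\mathbb H$ is *separated* if the hyperbolic distances between its points are bounded below. Such a set is *sampling* if the map $F\mapsto(y_\lambda^{1+\alpha/2}F(\lambda))\in\ell^2(\Lambda)$ is bounded below, and *interpolating* if this map is onto. The basic examples are the lattices of wavelet theory,
$$\Gamma(a,b)=\{a^m(bl+i):m,l\in\mathbb Z\},\qquad a>1,\ b>0.$$

Let $H^2\subset L^2(\mathbb R)$ be the Hardy space and put $\psi_z(t)=y^{-1/2}\psi((t-x)/y)$. The Laguerre super-wavelet is $\boldsymbol\Phi=(\Phi_0,\dots,\Phi_{n-1})\in (H^2)^n$, where
$$\widehat{\Phi_k}(\xi)=\xi^{(\alpha+1)/2}L_k^\alpha(2\xi)e^{-\xi},\qquad \xi>0.$$
The system $\{\boldsymbol\Phi_\lambda\}$ is a frame for $(H^2)^n$, or *superframe*, when $n$ signals can be stably recovered from a single stream of coefficients.

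### Previous results

* For $n=1$, Seip [S1] proved that $\Gamma(a,b)$ is sampling if and only if $b\log a<4\pi/(1+\alpha)$, and interpolating if and only if $b\log a>4\pi/(1+\alpha)$. In [S2] he characterized all sampling and interpolating sets by densities $D^\pm$.
* Gröchenig and Lyubarskii [GL] solved the time-frequency problem: the first $n$ Hermite functions generate a Gabor superframe on a lattice if and only if its density exceeds $n$. Their proof uses Gabor duality, which is not available for wavelets.
* Abreu [A1] introduced the wavelet problem for $n\geq 2$ and obtained sampling for sufficiently dense sets, with no explicit constant. He showed that $b\log a<4\pi(k+1)/(1+\alpha)$ is necessary for $\Phi_k$ alone to generate a frame [A2]. For superframes this gives the necessary condition $b\log a<4\pi/(1+\alpha)$, which does not depend on $n$. (The arXiv version of [A1] has $2\pi$ in place of the correct $4\pi$.)
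* Abreu and Speckbacher [AS] used von Neumann dimension to prove non-strict necessary conditions for orbits of Fuchsian groups. Their method does not cover $\Gamma(a,b)$ or general sets.

To my knowledge, no sharp sufficient condition was known for any $n\ge2$.

### New results

**Theorem 1.** *Let $n\ge1$, $\alpha>-1$, $a>1$ and $b>0$. The following are equivalent:*

1. *$\Gamma(a,b)$ is sampling for $\mathbf A^n_\alpha$;*
2. *$\{\boldsymbol\Phi_\lambda\}_{\lambda\in\Gamma(a,b)}$ is a frame for $(H^2)^n$;*
3. $\displaystyle b\log a<\frac{4\pi}{n(n+\alpha)}.$

*Likewise, $\Gamma(a,b)$ is interpolating if and only if $\{\boldsymbol\Phi_\lambda\}$ is a Riesz sequence, if and only if $b\log a>4\pi/(n(n+\alpha))$.*

We prove a more general statement. For $s=(s_1,\dots,s_n)\in\mathbb R^n$ put $y^s=\operatorname{diag}(y^{s_k})$ and $\operatorname{tr}s=\sum s_k$. Scalars are added to $s$ entrywise. Let $d\mu=y^{-2}dx\,dy$. For $0<s_1<\dots<s_n$, let $A_s$ be the space of holomorphic $f:\mathbb H\to\mathbb C^n$ with
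$$\|f\|_s^2=\int|y^{s+1/2}f|^2d\mu<\infty,\qquad\text{and put}\qquad E_sf(z)=\sum_k y^{s_k+1/2}f_k(z).$$
For separated $\Lambda$, the map $f\mapsto E_sf|_\Lambda\in\ell^2(\Lambda)$ is bounded, by the mean value inequality. We call $\Lambda$ sampling for $A_s$ if this map is bounded below, and interpolating if it is onto.

We also allow each row of the lattice to be shifted arbitrarily. Fix $a,b$ and let $\mathbb T=\mathbb R/\mathbb Z$. A *grid* is a set
$$\Lambda(t,\theta)=\bigcup_{m\in\mathbb Z}\Lambda_m,\qquad \Lambda_m=y_m\big(b(\theta_m+\mathbb Z)+i\big),\qquad y_m=ta^{-m},$$
with $t\in[1,a)$ and $\theta\in\mathbb T^{\mathbb Z}$. Throughout,
$$\beta=\frac{2\pi}{b\log a}.$$

**Theorem 2.** *A grid is sampling for $A_s$ if and only if $\beta>\operatorname{tr}s$. It is interpolating if and only if $\beta<\operatorname{tr}s$.*

**Theorem 3.** *Let $\Lambda$ be any separated set. If it is sampling for $A_s$, then $D^-(\Lambda)>\operatorname{tr}s$. If it is interpolating, then $D^+(\Lambda)<\operatorname{tr}s$. The same holds for $\mathbf A^n_\alpha$, with $n(n+\alpha)/2$ in place of $\operatorname{tr}s$.*

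Grids have density $\beta$, so both bounds are sharp. Section 7 gives a set of density $20/3$ that is not sampling for $\mathbf A^2_0$, whose critical density is $2$. So the sufficiency in Theorem 2 cannot come from a density criterion.

**Reduction to $A_s$.** Since $\bar z=z-2iy$, each $F\in\mathbf A_\alpha^n$ is uniquely $\sum_{k=1}^{n}y^{k-1}f_k$ with $f_k$ holomorphic. The function $f_n$ is a constant multiple of $\bar\partial^{\,n-1}F$. The interior estimate for the elliptic operator $\bar\partial^{\,n}$ gives
$$|y^{n-1}f_n(z)|^2\le Cy^{-2}\int_{|w-z|<y/2}|F|^2 .$$
Integrating and using induction on $n$, we get $\|F\|\asymp\|f\|_s$ with $s_k=k+(\alpha-1)/2$. Moreover $y^{1+\alpha/2}F=E_sf$ and $\operatorname{tr}s=n(n+\alpha)/2$.

By the Paley–Wiener theorem for Bergman spaces, the formula
$$f_k(z)=\frac1{2\pi}\int_0^\infty\widehat{u_k}(\xi)\,\xi^{s_k}e^{iz\xi}\,d\xi \tag{1}$$
defines an isomorphism $u\mapsto f$ of $(H^2)^n$ onto $A_s$. Under it, $E_sf(z)=\langle u,\boldsymbol\psi_z\rangle$, where $\widehat{\boldsymbol\psi}=(\xi^{s_k}e^{-\xi})_k$. For the above $s$, the vectors $\boldsymbol\psi$ and $\boldsymbol\Phi$ differ by a constant invertible matrix. Hence Theorem 2 implies Theorem 1.

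**Two consequences.** The sum of the first $n$ hyperbolic Landau levels with field $B$ corresponds to $\alpha=2B-2n$ (see the windows in [AS]). Its threshold is therefore $b\log a=4\pi/(n(2B-n))$.

Also, the single wavelet $\Phi_k$ generates a frame whenever $b\log a<4\pi/((k+1)(k+1+\alpha))$. We do not determine the full frame set of a single $\Phi_k$. The preprint [A3] announces a larger range in this scalar case, but its last step integrates a pointwise bound against an infinite measure.

### Method

Both sufficiency statements come from the following theorem on zeros. Here $M_R$ is the mean over a hyperbolic circle about $i$, defined in §2, and $\mathbb C^J$ is the coordinate subspace indexed by $J$.

**Theorem 4.** *Let $s_1,\dots,s_n$ be distinct real numbers, $S\subset\mathbb C^n$ a subspace and $\Lambda$ a grid. Suppose that $f:\mathbb H\to\mathbb C^n$ is holomorphic, $f\not\equiv0$, and*
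$$y_\lambda^sf(\lambda)\in S\quad(\lambda\in\Lambda),\qquad \liminf_{R\to\infty}R^{-1}M_R\log|y^sf|\le0 .$$
*Then there is a nonempty $J\subset\{1,\dots,n\}$ such that*
$$\beta\,\big(\#J-\dim(S\cap\mathbb C^J)\big)\le\sum_{k\in J}s_k .$$

Given enough independent solutions $f$, one could apply Jensen's formula to their determinant. The difficulty is to produce them from a single solution. We zoom in at the boundary to obtain a stationary random solution. We then move the high rows of the grid while the low rows stay fixed, or almost fixed. A zero–one law shows that the resulting solutions span a subspace of $\mathbb C^n$ that does not depend on $z$.

The passage from sampling to uniqueness by weak limits is Beurling's method, as used by Seip [S2]. Determinants of translates of one null function appear in Gabor analysis in the work of Faulhuber and Petersen [FP].

## 2. Preliminaries

We identify $g=u+iv\in\mathbb H$ with the affine map $gz=u+vz$. The map $f\mapsto v^{s+1/2}f\circ g$ is unitary on $A_s$ and turns $E_sf$ into $(E_sf)\circ g$. The set of grids is invariant under affine maps and compact under local convergence. A change of variables gives, for $\phi\ge0$,
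$$\int\phi(g^{-1}z)\frac{du\,dv}{v}=y\int\phi\,d\mu,\qquad \int\phi(g^{-1}z)\,d\mu(g)=\int\phi(w)\operatorname{Im}w\,d\mu(w). \tag{2}$$

Put
$$\rho(z,w)=\Big|\frac{z-w}{z-\bar w}\Big|,\qquad \delta(z)=1-\rho(z,i)^2=\frac{4y}{|z+i|^2},\qquad B_R=\{\delta>e^{-R}\}.$$
Let $M_R$ be the mean over $\partial B_R$ with respect to harmonic measure at $i$. The Green function of the disc $B_R$ with pole $i$, extended by zero, is
$$G_R=\tfrac12\log^+\frac{1-e^{-R}}{1-\delta}.$$
If $U$ is subharmonic with Riesz measure $\nu=\Delta U/2\pi$, Jensen's formula reads $M_RU=U(i)+\int G_R\,d\nu$. Direct computation in the disc model gives
$$M_R\log y=-R,\qquad \int G_R\,d\mu=2\pi R,\qquad \int_0^RM_\tau\phi\,d\tau=\frac1{4\pi}\int_{B_R}\phi\,\delta\,d\mu. \tag{3}$$
Let $K_R=\{|x|\le R,\ R^3e^{-R}\le y\le1/R\}$. Uniformly within bounded hyperbolic distance of $K_R$,
$$G_R\sim\frac\delta2\sim\frac{2y}{1+x^2}\qquad(R\to\infty). \tag{4}$$

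For separated $\Lambda$ let $N_\Lambda(R)=\frac12\sum_{\lambda\in\Lambda\cap B_R}\delta(\lambda)$. Seip's densities are
$$D^-(\Lambda)=\liminf_{R\to\infty}\ \inf_g\frac{N_{g^{-1}\Lambda}(R)}R,\qquad D^+(\Lambda)=\limsup_{R\to\infty}\ \sup_g\frac{N_{g^{-1}\Lambda}(R)}R .$$
In $B_R$, away from $i$, we have $G_R=\delta/2+O(\delta^2+e^{-R})$. Also $\#(\Lambda\cap B_R)=O(e^R)$. So if $\rho(i,\Lambda)$ is bounded below,
$$\sum_{\lambda\in\Lambda} G_R(\lambda)=N_\Lambda(R)+O(1). \tag{5}$$

For a grid, compare the sum over each row with an integral. A row at height $y\in[e^{-R}/4,1]$ contributes $2\pi/b+O(y)+O((ye^R)^{-1/2})$ to $N_\Lambda(R)$. Higher rows contribute $O(1/y)$, and lower rows contribute nothing. Therefore, uniformly over grids,
$$N_\Lambda(R)=\beta R+O(1),\qquad D^\pm(\Lambda)=\beta. \tag{6}$$

Given $s$, we write $\sigma=1+\max|s_k|$. For holomorphic $f\not\equiv0$ the function $\log|y^{s-\sigma}f|$ is subharmonic, because each $\log|f_k|+(s_k-\sigma)\log y$ is subharmonic or identically $-\infty$.

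## 3. A determinant estimate

**Proposition 5.** *Let $\Lambda$ be a grid, $s\in\mathbb R^r$, $0\le p\le r$ and $\kappa>0$. Let $\mathcal R$ be a sequence tending to infinity. For all large $m$, let $S_m\subset\mathbb C^r$ be a subspace of codimension $p$, and let $\epsilon_m$ be real with $|\epsilon_m|\le y_m^\kappa$.*

*Suppose that for each integer $D\ge1$ there are finitely many holomorphic maps $f_j:\mathbb H\to\mathbb C^r$ and real numbers $\zeta_j$ such that:*

*(a) $y_m^sf_j(\lambda+\zeta_j\epsilon_my_m)\in S_m$ for all large $m$ and all $\lambda\in\Lambda_m$;*

*(b) $\limsup_{R\in\mathcal R}R^{-1}M_R\log|y^sf_j|\le0$;*

*(c) the vectors $f_j(i)\otimes(\zeta_j^l)_{0\le l<2D}$ span $\mathbb C^r\otimes\mathbb C^{2D}$.*

*Then $p\beta\le\operatorname{tr}s$.*

If all $\epsilon_m=0$, this is Jensen's formula for the determinant of $r$ of the $f_j$. That case suffices for Theorem 4 unless $1/a$ is an algebraic integer. In general we show that the minors of a matrix with $rD$ rows behave as if they had about $pD$ common zeros near each grid point.

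**Proof.** Fix $\omega>0$ so small that the discs $\Delta_\lambda=\{|z-\lambda|\le2\omega y_\lambda\}$ are disjoint. Fix $D$ and let $R\to\infty$ in $\mathcal R$. Constants $C$ depend only on $a,b,s,\kappa,\omega$, and **not on $D$**. Terms $O(1)$ and $o(R)$ may depend on $D$ and on the given $f_j,\zeta_j$, but they are uniform in $z$ and $\lambda$.

Write $[W]_k$ for the Euclidean norm of the vector of $k\times k$ minors of a matrix $W$. If $W$ has $k$ rows, this is the product of its singular values.

*Step 1: normalization.* Choose polynomials $q_j$ with $\operatorname{Re}q_j\ge\log|y^sf_j|$ on $\partial B_R$ and $\operatorname{Re}q_j(i)\le M_R\log|y^sf_j|+1$. Replace $f_j$ by $e^{-q_j}f_j$. This preserves (a), and by (b) it multiplies $f_j(i)$ by a number of modulus at least $e^{-o(R)}$. Now
$$|y^sf_j|\le1\ \text{ on }\partial B_R,\qquad |y^sf_j|\le e^{\sigma R}\ \text{ in }B_R.$$
The second bound is the maximum principle for $\log|y^sf_j|-\sigma\log\delta$.

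For $k\in\{D,2D\}$, let $W_k(z)$ be the matrix with columns $y^sf_j(z)\otimes(\zeta_j^l)_{0\le l<k}$, and put $\ell_k=\log[W_k]_{rk}$. By (c), $\ell_k(i)\ge-o(R)$. The function $\ell_k-k(\operatorname{tr}s)\log y$ is the logarithm of the norm of a holomorphic vector, so it is subharmonic. Let $\nu$ be its Riesz measure for $k=D$. Since $\ell_D\le O(1)$ on $\partial B_R$, Jensen's formula gives
$$\int G_R\,d\nu\le DR\operatorname{tr}s+o(R). \tag{7}$$
Subharmonicity for $k=2D$ gives
$$M_\tau\ell_{2D}\ge-2Dr\sigma R-o(R)\qquad(0<\tau\le R). \tag{8}$$

*Step 2: the least singular value.* Let $\varsigma(z)$ be the least of the $rD$ singular values of $W_D(z)$, for $z\in B_R$. Regard a row vector of length $rD$ as a row-valued polynomial $P(\zeta)$ of degree less than $D$. Then $PW_D=(P(\zeta_j)y^sf_j)_j$.

Choose $P$ of norm one with $|PW_D|=\varsigma$. For every scalar polynomial $q$ of degree less than $D$,
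$$|(qP)W_{2D}|\le O(1)\,|q|\,\varsigma\le O(1)\,|qP|\,\varsigma .$$
The last inequality holds uniformly in $P$ by compactness, since a product of nonzero polynomials is nonzero. Hence $D$ singular values of $W_{2D}$ are at most $O(1)\varsigma$. All its singular values are at most $O(1)e^{\sigma R}$. Thus
$$\ell_{2D}\le D\log\varsigma+(2r-1)D\sigma R+O(1).$$

Put $\Psi=2r\sigma R-\ell_{2D}/D+c$, with a sufficiently large constant $c=O(1)$. By (8), $M_\tau\Psi\le5r\sigma R$ for $\tau\le R$ and $R$ large. Using (3), we obtain
$$\Psi\ge\log^+\frac{e^{\sigma R}}{\varsigma}\ \text{ in }B_R,\qquad \int_{B_R}\Psi\,\delta\,d\mu\le CR^2. \tag{9}$$

*Step 3: the mass of $\nu$ near a grid point.* Let $\lambda\in\Lambda_m\cap K_R$ with $y_m\le e^{-\omega R}$. Put $\epsilon=y_m^\kappa$ and write $z=\lambda+y_mw$ with $|w|\le2\omega$. Choose a unitary matrix $Q$ taking $S_m$ to $\{0\}\times\mathbb C^{r-p}$. By (a),
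$$Qy_m^sf_j(z)=\big((w-\zeta_j\epsilon_m)u_j(w),\ v_j(w)\big),$$
where $u_j$ and $v_j$ are holomorphic with values in $\mathbb C^p$ and $\mathbb C^{r-p}$.

Let $W(w)$ have columns $Qy_m^sf_j\otimes(\zeta_j^l)_{l<D}$. Its least singular value is comparable to $\varsigma$, and $\log[W]_{rD}$ has Riesz measure $\nu$. Let $Y(w)$ be the matrix with $rD+p$ rows whose columns are
$$\big(u_j\otimes(\zeta_j^l)_{l\le D},\ v_j\otimes(\zeta_j^l)_{l<D}\big).$$
The identity
$$(w-\zeta_j\epsilon_m)u_j\zeta_j^l=w\,u_j\zeta_j^l-\epsilon_m\,u_j\zeta_j^{l+1} \tag{10}$$
shows that $W=TY$, where $pD$ rows of $T$ have norm at most $|w|+\epsilon$ and the others have norm one. By the Cauchy–Binet formula and Hadamard's inequality,
$$[W]_{rD}\le(2\epsilon)^{pD}[Y]_{rD}\qquad(|w|=\epsilon). \tag{11}$$

Now let $\omega\le|w|\le2\omega$. Solve (10) for $u_j\zeta_j^l$, descending from $l=D-1$. This expresses the rows of $Y$, with coefficients $O(1)$, through the rows of $W$ and the $p$ extra rows $(u_j\zeta_j^D)_j$. The extra rows have norm at most $O(1)e^{\sigma R}$.

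A minor of order $rD$ formed from $k$ extra rows and $rD-k$ rows of $W$ is at most $O(1)e^{k\sigma R}\varsigma^{-k}[W]_{rD}$, by Laplace expansion. Since $k\le p$, (9) gives
$$[Y]_{rD}\le O(1)\,e^{p\Psi}[W]_{rD}\qquad(\omega\le|w|\le2\omega). \tag{12}$$

Let $\langle\cdot\rangle_\tau$ be the mean over $|w|=\tau$, and put $L(\tau)=\langle\log[W]_{rD}\rangle_\tau$. The means of the subharmonic function $\log[Y]_{rD}$ increase with $\tau$. So (11) and (12) give
$$L(\tau)-L(\epsilon)\ge pD\log(1/\epsilon)-p\langle\Psi\rangle_\tau-O(1)\qquad(\omega\le\tau\le2\omega).$$
By Jensen's formula the left side is at most $\nu(\Delta_\lambda)\log(1/\epsilon)$. Also $\log(1/\epsilon)\ge\kappa\omega R$. Averaging over $\tau$, we get
$$\nu(\Delta_\lambda)\ge pD-\frac CR\int_{\Delta_\lambda}\Psi\,d\mu-\frac{O(1)}R. \tag{13}$$

*Step 4: summation.* The points considered in Step 3 lie on $(1-\omega+o(1))R/\log a$ rows. On each of these rows the sum of $\delta(\lambda)/2$ is $2\pi/b+o(1)$. By (4), $G_R\ge(1-3\omega)\delta(\lambda)/2$ on $\Delta_\lambda$. Summing (13) and using (9) yields
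$$\int G_R\,d\nu\ge(1-4\omega)pD\beta R-CR-o(R).$$
Comparison with (7) gives $(1-4\omega)p\beta\le\operatorname{tr}s+C/D$. Let $D\to\infty$, and then $\omega\to0$. ∎

## 4. Proof of Theorem 4

Order the exponents so that $s_1<\dots<s_n$. A *solution* on a grid $\Lambda$ is a holomorphic $f\not\equiv0$ with $y_\lambda^sf(\lambda)\in S$ for all $\lambda\in\Lambda$. Write $f_*$ for the solution given in the theorem.

### 4.1. The space of solutions

Let $\nu_f$ be the Riesz measure of $\log|y^{s-\sigma}f|$. Let $P_f(z)$ be the orthogonal projection onto $\mathbb Cf(z)$, extended continuously across the zeros of $f$. The pair $(P_f,\nu_f)$ determines $f$ up to a zero-free holomorphic factor.

Let $X$ be the set of triples $(\Lambda,P_f,\nu_f)$, where $f$ is a solution on $\Lambda$. We use local convergence for $\Lambda$, $L^1_{\rm loc}$ convergence for $P_f$, and vague convergence for $\nu_f$.

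**Lemma 6.** *Let $f_j$ be solutions on grids $\Lambda^j$, with $\nu_{f_j}$ uniformly bounded on compact sets. Along a subsequence, and after multiplication by zero-free holomorphic functions, the $f_j$ converge locally uniformly to a solution on a limit grid, and the triples converge in $X$.*

**Proof.** We may assume that $\Lambda^j\to\Lambda$ and $\nu_{f_j}\to\nu$. Choose a subharmonic function $U$ on $\mathbb H$ with Riesz measure $\nu$.

Multiply the measures by a continuous, compactly supported cutoff equal to one on $B_{k+1}$. Their logarithmic potentials then converge in $L^1(B_k)$. So $\log|y^{s-\sigma}f_j|-U$ is the sum of a function harmonic in $B_{k+1}$ and a term tending to zero in $L^1(B_k)$.

Approximation by harmonic polynomials and a diagonal argument give polynomials $q_j$ with $\log|y^{s-\sigma}e^{-q_j}f_j|\to U$ in $L^1_{\rm loc}$. By the mean value inequality, the maps $e^{-q_j}f_j$ are locally uniformly bounded. Any limit $f$ satisfies $\log|y^{s-\sigma}f|=U$ almost everywhere. Thus $f$ is a solution on $\Lambda$ and $\nu_f=\nu$. Finally, $P_{f_j}\to P_f$ off the zeros of $f$. ∎

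It follows that $X$ is closed in a Polish space, and that every set of the form $\{\nu_f(B_k)\le C_k\text{ for all }k\in\mathbb N\}$ is relatively compact. The affine group acts continuously on $X$ by
$$g^*(\Lambda,f)=(g^{-1}\Lambda,\ v^sf\circ g),\qquad g=u+iv.$$
We have $(gh)^*=h^*g^*$ and $\int\phi\,d\nu_{g^*f}=\int\phi(g^{-1}z)\,d\nu_f(z)$.

### 4.2. A stationary random solution

**Lemma 7.** *There are an affine-invariant probability measure $\mathbb P$ on $X$ and a sequence $\mathcal R$ tending to infinity such that, almost surely,*
$$f(i)\ne0,\qquad\limsup_{R\in\mathcal R}R^{-1}M_R\log|y^sf|\le0. \tag{14}$$

Condition (14) is unaffected by zero-free factors. By Jensen's formula it is equivalent to $\limsup_{R\in\mathcal R}R^{-1}\int G_R\,d\nu_f\le\sigma$.

**Proof.** The measure $du\,dv/(v(1+u^2))$ has mass $(1+o(1))\pi R$ on $K_R$. Let $\mathfrak p_R$ be its normalized restriction to $K_R$. Right multiplication by a fixed $h$ preserves $du\,dv/v$. On $K_R$ it changes $u$ by $O(1/R)$ and $\log v$ by $O(1)$. Hence $\mathfrak p_R$ is asymptotically right-invariant in total variation.

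Let $\phi\in C_c(\mathbb H)$ be nonnegative with $\int\phi\,d\mu=1$, and put $\phi_R(z)=\int\phi(g^{-1}z)\,d\mathfrak p_R(g)$. By (2) and (4),
$$\phi_R\le(1+o(1))\frac{G_R}{2\pi R},\qquad\text{and hence}\qquad\Big\|\phi_R-\frac{G_R}{2\pi R}\Big\|_{L^1(\mu)}\to0, \tag{15}$$
since both functions have integral one.

The hypothesis on $f_*$ and Jensen's formula give $\int_{\mathbb H\setminus\{i\}}G_R\,d\nu_{f_*}\le\sigma R+o(R)$ along a sequence of $R$. Let $\mathbb P_R$ be the law of $g^*(\Lambda,f_*)$ when $g$ has law $\mathfrak p_R$. For large $R$ we have $\phi_R(i)=0$. So along this sequence,
$$\mathbb E_R\int\phi\,d\nu_f=\int\phi_R\,d\nu_{f_*}\le\frac\sigma{2\pi}+o(1)$$
for every such $\phi$. By Markov's inequality and Lemma 6, these laws are tight. Let $\mathbb P$ be a weak limit. It is invariant, and $\mathbb E\nu_f\le\sigma\mu/2\pi$.

Fix $\phi$ and put $Z=\int\phi\,d\nu_f\in L^1(\mathbb P)$. The averages
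$$\int Z\circ g^*\,d\mathfrak p_R(g)=\int\phi_R\,d\nu_f$$
converge in $L^1(\mathbb P)$ to the conditional expectation $\bar Z$ of $Z$ on the invariant events. This is the mean ergodic theorem. Indeed, the averaging operators are contractions, fix invariant functions, and tend to zero on $Z'\circ h^*-Z'$ for bounded $Z'$. These two kinds of functions span a dense subspace.

By (15) and the bound on $\mathbb E\nu_f$, we also have $R^{-1}\int G_R\,d\nu_f\to2\pi\bar Z$ in $L^1(\mathbb P)$. The convergence is almost sure along some sequence $\mathcal R$. Since $2\pi\mathbb E\bar Z\le\sigma$, the invariant event $\{2\pi\bar Z\le\sigma\}$ has positive probability. Condition $\mathbb P$ on this event. ∎

### 4.3. Translations that almost fix the low rows

Horizontal translations change $\theta$ by elements of the compact group
$$\Sigma=\overline{\{(xa^m)_{m\in\mathbb Z}:x\in\mathbb R\}}\subset\mathbb T^{\mathbb Z}.$$

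**Lemma 8.** *There are a countable subgroup $H_0\subset\Sigma$ and an element $\eta\in\Sigma$ such that:*

* *each $h\in H_0$ has $h_m=0$ for all large $m$;*
* *$\eta_m\to0$ exponentially as $m\to+\infty$;*
* *$H=H_0+\mathbb Z\eta$ is dense in $\Sigma$.*

**Proof.** A character $(k_m)$ of $\mathbb T^{\mathbb Z}$ is trivial on $\Sigma$ exactly when $\sum k_ma^m=0$. So $\Sigma$ is the dual of the discrete group $\mathbb Z[a,a^{-1}]$, a homomorphism $\gamma:\mathbb Z[a,a^{-1}]\to\mathbb T$ corresponding to the sequence $(\gamma(a^m))_m$.

Suppose first that $a$ is not a unit of the ring $\mathbb Z[a]$. The subgroup $\{h\in\Sigma:h_m=0\text{ for }m\ge k\}$ has annihilator $a^k\mathbb Z[a]$. By Krull's intersection theorem, the powers of a proper ideal in a Noetherian domain intersect in $\{0\}$. Hence the union of these subgroups is dense. Let $H_0$ be a countable dense subgroup of this union, and let $\eta=0$.

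If $a$ is a unit of $\mathbb Z[a]$, then $1/a$ is an algebraic integer of modulus less than one. Its norm is a nonzero integer, so it has a conjugate of modulus greater than one. Thus some field embedding $\iota:\mathbb Q(a)\to\mathbb C$ has $|\iota(a)|<1$. Choose $c\in\mathbb C$, outside a countable union of lines, so that
$$\eta(\xi)=\operatorname{Re}(c\,\iota(\xi))\bmod1$$
is injective on $\mathbb Z[a,a^{-1}]$. Then $\mathbb Z\eta$ is dense in $\Sigma$, and $\eta_m=O(|\iota(a)|^m)$. Take $H_0=\{0\}$. ∎

### 4.4. The solutions span a constant subspace

Horizontal translations preserve the parameter $t$ of a grid. After conditioning on $t$, we may assume that $t$ is fixed, that $\mathbb P$ is invariant under rational horizontal translations, and that (14) still holds almost surely. The law $\mathfrak m$ of $\theta$ is then invariant under a dense subgroup of $\Sigma$, hence under $\Sigma$.

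Disintegrate $\mathbb P=\int\mathbb P_\theta\,d\mathfrak m(\theta)$. Choose summable numbers $c_h>0$, $h\in H_0$, and define
$$T_z(\theta)=\sum_{h\in H_0}c_h\int P_f(z)\,d\mathbb P_{\theta+h},\qquad V_z(\theta)=\sum_{j\in\mathbb Z}\operatorname{ran}T_z(\theta+j\eta).$$
These are measurable in $\theta$, since $P_f(z)$ is the limit of the averages of $P_f$ over small discs. The matrices $T_z(\theta)$ are positive semidefinite. Thus $V_z(\theta)$ is the smallest subspace that contains $\operatorname{ran}P_f(z)$ for $\mathbb P_{\theta+h}$-almost every $f$, for every $h\in H$.

In particular $V_z$ is invariant under $H$. The group $\Sigma$ acts continuously on $L^1(\mathfrak m)$, and $H$ is dense in $\Sigma$. Applying this to the orthogonal projection onto $V_i(\theta)$, we get
$$V_i(\theta+\gamma)=V_i(\theta)\quad\text{almost everywhere, for each }\gamma\in\Sigma.$$
For rational $x$, translation invariance and uniqueness of disintegration give $V_{i+x}(\theta)=V_i(\theta-\gamma_x)$ almost everywhere, where $\gamma_x=(xa^m/(bt))_m\in\Sigma$.

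We can therefore fix $\theta$ with the following properties.

1. $V_{i+x}(\theta)$ is the same nonzero subspace $V$ for all rational $x$.
2. For every $h\in H$, $\mathbb P_{\theta+h}$-almost every $f$ is a solution on $\Lambda(t,\theta+h)$ and satisfies (14).
3. For every $k\in\mathbb Z$, the matrix $T_i(\theta+k\eta)$ is a limit point of $T_i(\theta+j\eta)$ as $j\to+\infty$.

The third property holds almost everywhere by Poincaré recurrence. By the first property and the identity theorem, $\mathbb P_{\theta+h}$-almost every $f$ takes all its values in $V$, for each $h\in H$.

Let $\mathcal F_j$ be the set of $V$-valued solutions satisfying (14) on the grids $\Lambda(t,\theta+h+j\eta)$, $h\in H_0$. The values $f(i)$, $f\in\mathcal F_j$, span a space containing $\operatorname{ran}T_i(\theta+j\eta)$. We claim that, for every $D$,
$$\{f(i)\otimes(j^l)_{0\le l<2D}:\ j\in\mathbb Z,\ f\in\mathcal F_j\}\quad\text{spans }V\otimes\mathbb C^{2D}. \tag{16}$$

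If not, there is a nonzero $V$-valued polynomial $q$ with $q(j)\perp f(i)$ for all $j$ and all $f\in\mathcal F_j$. Then $T_i(\theta+j\eta)q(j)=0$ for all $j$. Divide by $j^{\deg q}$ and use the third property. We find that the leading coefficient of $q$ is annihilated by every $T_i(\theta+k\eta)$. It is then orthogonal to $V$, a contradiction. This proves (16).

### 4.5. Conclusion

Take the reduced echelon basis $(v_k)_{k\in J}$ of $V$, so that
$$v_k-e_k\in\operatorname{span}\{e_l:l>k,\ l\notin J\}.$$
A $V$-valued map satisfies $f=\sum_{k\in J}f_kv_k$, where the $f_k$ are its coordinates. Hence
$$y^sf=\sum_{k\in J}(y^{s_k}f_k)\,y^{s-s_k}v_k .$$
Since the exponents increase strictly, $y^{s-s_k}v_k\to e_k$ as $y\to0$.

Put $p=\#J-\dim(S\cap\mathbb C^J)$. By lower semicontinuity of rank, the map
$$\mathbb C^J\to\mathbb C^n/S,\qquad\xi\mapsto\sum_{k\in J}\xi_k\,y_m^{s-s_k}v_k,$$
has rank at least $p$ for large $m$. Its kernel therefore lies in a subspace $S_m\subset\mathbb C^J$ of codimension $p$.

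Let $\epsilon_m$ be $b$ times the representative of $\eta_m$ nearest to zero. For some $\kappa>0$, we have $|\epsilon_m|\le y_m^\kappa$ for all large $m$. For $h\in H_0$ and large $m$, row $m$ of $\Lambda(t,\theta+h+j\eta)$ is row $m$ of $\Lambda(t,\theta)$ shifted by $j\epsilon_my_m$.

Given $D$, choose a finite spanning family in (16). Project its members onto $\mathbb C^J$, and give a member of $\mathcal F_j$ the label $\zeta=j$. The projection maps $V$ isomorphically onto $\mathbb C^J$ and does not increase $|y^sf|$. So (a), (b) and (c) of Proposition 5 hold for the grid $\Lambda(t,\theta)$ and the exponents $(s_k)_{k\in J}$. We conclude that $p\beta\le\sum_{k\in J}s_k$. ∎

## 5. Sufficiency in Theorem 2

### 5.1. Three lemmas

**Lemma 9.** *Let $\Lambda$ be separated, $\phi\ge0$, and $\int\rho(z,\Lambda)^2\phi^2\,dx\,dy/y\le C_1$. Then*
$$\int_R^{R+1}M_\tau\log^+\phi\,d\tau\le C_2\qquad(R>0),$$
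*where $C_2$ depends only on $C_1$ and the separation constant.*

**Proof.** We have $\log^+\phi\le\rho(z,\Lambda)^2\phi^2+\log(1/\rho(z,\Lambda))$. The first term is controlled by (3) and $\delta\le4y$. The second is at most $\log2+\sum_\lambda\log^+(1/(2\rho(z,\lambda)))$. All the summands have the same finite $\mu$-integral, and only $O(e^R)$ of them are nonzero somewhere in $B_{R+1}$. Since $\delta\le e^{-R}$ outside $B_R$, (3) finishes the proof. ∎

**Lemma 10.** *Let $s>0$ be a scalar and $\Lambda$ separated. Suppose that $c\in\ell^2(\Lambda)$ satisfies $\sum c_\lambda y_\lambda^{s+1/2}f(\lambda)=0$ for all $f\in A_s$. Then there is a meromorphic function $\mathcal C$ on $\mathbb H$ whose only possible poles are simple poles at the points $\lambda\in\Lambda$, with residues $c_\lambda y_\lambda^{s+1/2}$, such that*
$$\int\rho(z,\Lambda)^2|y^{-s}\mathcal C|^2\frac{dx\,dy}y\le C\|c\|^2 .$$
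*Here $C$ depends only on $s$ and the separation constant.*

**Proof.** Fix an integer $L\ge2s$. For $w$ in the lower half-plane put
$$\mathcal C(z)=\sum_\lambda\frac{c_\lambda y_\lambda^{s+1/2}}{z-\lambda}\Big(\frac{z-w}{\lambda-w}\Big)^L .$$
The series converges locally uniformly off $\Lambda$, because $(\,\cdot+i)^{-L-1}\in A_s$. Its sum does not depend on $w$. Indeed, the difference of the kernels for two choices of $w$ is holomorphic in $\lambda$ and belongs to $A_s$.

A fixed $w$ gives the statement about poles. The choice $w=\bar z$ gives
$$\rho(z,\Lambda)\,y^{1/2-s}|\mathcal C(z)|\le2^L\sum_\lambda|c_\lambda|\,k(z,\lambda),\qquad k(z,\lambda)=\Big(\frac{\sqrt{yy_\lambda}}{|\lambda-\bar z|}\Big)^{2s+1}.$$
Direct integration gives $\int k(z,\lambda)\sqrt{y_\lambda}\,d\mu(\lambda)=C\sqrt y$. By separation, the corresponding sum over $\Lambda$ is also $O(\sqrt y)$. Schur's test shows that $k$ defines a bounded operator from $\ell^2(\Lambda)$ to $L^2(\mu)$. ∎

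For $0<\varepsilon<1/2$ put $\chi(z)=y^{2\varepsilon}|z+i|^{-2}$. Let $B$ be the closure of $B_1$.

**Lemma 11.** *There is a constant $C_\varepsilon$ with the following property. If $P,Q$ are positive measures with $P(\mathbb H)=1$ and $Q(\mathbb H)\le1$, then some $g$ satisfies*
$$\int\chi(g^{-1}z)\,d(P+Q)(z)<C_\varepsilon P(gB).$$

**Proof.** Integrate both sides against $d\mu(g)$ and use (2). The left side gives at most $2\int\chi\,dx\,dy/y<\infty$. The right side gives $C_\varepsilon\int_Bdx\,dy/y$, which is larger if $C_\varepsilon$ is large. ∎

### 5.2. Sampling

Let $\beta>\operatorname{tr}s$, and choose $\varepsilon$ with $\beta>\operatorname{tr}s+n\varepsilon$. Suppose that a grid is not sampling. Then there are $f^j\in A_s$ of norm one with $\sum_\lambda|E_sf^j(\lambda)|^2\le1/j$.

Apply Lemma 11 to $P=|y^{s+1/2}f^j|^2\mu$ and to the measure $Q$ with mass $j|E_sf^j(\lambda)|^2$ at each $\lambda$. After an affine change of variables and a renormalization, we have grids $\Lambda^j$ and functions $f^j$ with
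$$\int_B|y^{s+1/2}f^j|^2d\mu=1,\qquad\int\chi|y^{s+1/2}f^j|^2d\mu\le C,\qquad\sum_{\Lambda^j}\chi|E_sf^j|^2\le \frac Cj.$$
Along a subsequence, $\Lambda^j$ converges to a grid $\Lambda'$, and $f^j$ converges locally uniformly to some $f\not\equiv0$. Then $E_sf=0$ on $\Lambda'$, and $f/(z+i)\in A_{s+\varepsilon}$.

By Lemma 9, Theorem 4 applies to $f/(z+i)$, with exponents $s+\varepsilon$ and $S=\{\xi:\sum\xi_k=0\}$. For every nonempty $J$, the space $S\cap\mathbb C^J$ has codimension one in $\mathbb C^J$. Hence $\beta\le\operatorname{tr}s+n\varepsilon$, a contradiction.

### 5.3. Interpolation

Let $\beta<\operatorname{tr}s$. Choose $\varepsilon$ so that $s'=s-\varepsilon$ has positive entries and $\beta<\operatorname{tr}s'$. Suppose that a grid is not interpolating. Then the adjoint of the restriction map is not bounded below. So there are unit vectors $c^j\in\ell^2$ and elements $k^j\in A_s$ with $\|k^j\|_s^2\le1/j$ and
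$$\sum_\lambda c^j_\lambda E_sf(\lambda)=\langle f,k^j\rangle_s\qquad(f\in A_s). \tag{17}$$
Apply Lemma 11 to the measure $P$ with masses $|c^j_\lambda|^2$ and to $Q=j|y^{s+1/2}k^j|^2\mu$. After an affine change of variables and a renormalization, (17) holds on grids $\Lambda^j$, with
$$\sum_{\Lambda^j\cap B}|c^j_\lambda|^2=1,\qquad\sum_{\Lambda^j}\chi(\lambda)|c^j_\lambda|^2\le C,\qquad\int\chi|y^{s+1/2}k^j|^2d\mu\le \frac Cj.$$

The sequences $\tilde c^j_\lambda=c^j_\lambda y_\lambda^\varepsilon/(\lambda+i)$ are bounded in $\ell^2$. If $f\in A_{s'}$, then $f/(z+i)\in A_s$. So (17) and the Cauchy–Schwarz inequality give
$$\Big|\sum_{\Lambda^j}\tilde c^j_\lambda E_{s'}f(\lambda)\Big|\le(C/j)^{1/2}\|f\|_{s'}.$$
Pass to a subsequence along which the grids converge to $\Lambda'$ and the coefficients converge pointwise to a nonzero $c\in\ell^2(\Lambda')$. By the mean value inequality, the tails of $\sum_{\Lambda^j}|E_{s'}f|^2$ are small uniformly in $j$. Therefore $\sum c_\lambda E_{s'}f(\lambda)=0$ for all $f\in A_{s'}$.

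Apply Lemma 10 in each coordinate. We get a meromorphic vector $\mathcal C\not\equiv0$ with residue $c_\lambda y_\lambda^{s'+1/2}\mathbf 1$ at $\lambda$, where $\mathbf 1=(1,\dots,1)$. Let $h$ be holomorphic with simple zeros exactly on $\Lambda'$. By Jensen's formula, (5) and (6), $M_R\log|h|=\beta R+O(1)$.

The map $u=h\mathcal C$ is holomorphic and satisfies $y_\lambda^{\beta-s'}u(\lambda)\in\mathbb C\mathbf 1$ on $\Lambda'$. By Lemma 9, $M_R\log|y^{\beta-s'}u|$ is bounded above along a sequence $R\to\infty$. So Theorem 4 applies with exponents $\beta-s'_k$ and $S=\mathbb C\mathbf 1$.

If the resulting $J$ is a proper subset, then $S\cap\mathbb C^J=\{0\}$ and we get $\sum_{k\in J}s'_k\le0$. If $J$ is the full set, we get $(n-1)\beta\le n\beta-\operatorname{tr}s'$. Both are impossible. ∎

## 6. Proof of Theorem 3 and necessity in Theorem 2

By (6), it is enough to prove Theorem 3.

**Strictness.** Under the isomorphism (1), the restriction map becomes an operator $T_s:(H^2)^n\to\ell^2(\Lambda)$. The family $T_{s+\tau}$ is defined for complex $\tau$ near zero. Its norm depends only on $\operatorname{Re}\tau$ and is locally bounded. The family is weakly holomorphic, hence norm continuous.

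So sampling and interpolation both persist when $s$ is replaced by $s+\tau$, for small real $\tau$. It therefore suffices to prove the non-strict inequalities.

**Choice of centers.** If $g,g'$ are at hyperbolic distance at most $d$, then $N_{g^{-1}\Lambda}(R)\le e^dN_{g'^{-1}\Lambda}(R+d)$. For small $d$, every $g$ is within distance $d$ of a point whose distance from $\Lambda$ is at least $d$. We may thus restrict to such centers and let $d\to0$ at the end.

After an affine change of variables the center is $i$, and $\rho(i,\Lambda)$ is bounded below. The constants below do not depend on the center. Put $\varphi(z)=(z-i)/(z+i)$.

**Interpolating sets.** Fix $F^k\in A_s$ with $F^k(i)=e_k$, for $k=1,\dots,n$. By interpolation there are $h^k\in A_s$ of bounded norm with $E_sh^k=E_sF^k/\varphi$ on $\Lambda$. Then $f^k=F^k-\varphi h^k$ has bounded norm, $f^k(i)=e_k$, and $E_sf^k=0$ on $\Lambda$.

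The determinant $Z=\det(f^1,\dots,f^n)$ vanishes on $\Lambda$. It satisfies $Z(i)=1$ and $y^{\operatorname{tr}s}|Z|\le\prod_k|y^sf^k|$. Jensen's formula, (5) and Lemma 9 give
$$N_\Lambda(R)-C\le\int_R^{R+1}M_\tau\log|Z|\,d\tau\le R\operatorname{tr}s+C.$$
Hence $D^+(\Lambda)\le\operatorname{tr}s$.

**Sampling sets.** There are sequences $c^k\in\ell^2(\Lambda)$ of bounded norm such that $f_k(i)=\sum_\lambda c^k_\lambda E_sf(\lambda)$ for all $f\in A_s$. Restrict this identity to those $f$ whose only nonzero coordinate is the $l$-th, and apply Lemma 10 on $\Lambda\cup\{i\}$. Call the resulting function $\mathcal C_{kl}$.

The residue of the matrix $(\mathcal C_{kl})$ at $i$ is the identity. Its residue at $\lambda\in\Lambda$ is $(-c^k_\lambda y_\lambda^{s_l+1/2})_{k,l}$, which has rank at most one. Therefore $Z=\varphi^n\det(\mathcal C_{kl})$ has at most simple poles, all on $\Lambda$, and $|Z(i)|=2^{-n}$. Moreover,
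$$y^{-\operatorname{tr}s}|Z|\le\prod_l\sum_k|y^{-s_l}\mathcal C_{kl}|.$$
Jensen's formula, (5) and Lemma 9 now give
$$-N_\Lambda(R+1)-C\le\int_R^{R+1}M_\tau\log|Z|\,d\tau\le-R\operatorname{tr}s+C.$$
Hence $D^-(\Lambda)\ge\operatorname{tr}s$. This completes the proofs of Theorems 1, 2 and 3. ∎

## 7. Density alone does not imply sampling

**Proposition 12.** *There is a separated set $\Lambda$ with $D^\pm(\Lambda)=20/3$ on which a nonzero function in $\mathbf A^2_0$ vanishes.*

**Proof.** The Fuchsian triangle group of signature $(2,3,24)$ has a compact quotient of area $\pi/4$. For $k\in\{2,3,24\}$, let $O_k$ be the orbit of elliptic points with stabilizer of order $k$, and let $\nu_k$ be its counting measure.

The measure $2\pi\nu_k-(8/k)\mu$ has total mass zero on the quotient, so it is the Laplacian of an invariant function $U_k$. Then $U_k=\log(y^{8/k}|h_k|)$ for a holomorphic function $h_k$ with simple zeros on $O_k$, and $U_k-\log\rho(\cdot,O_k)$ is bounded. Jensen's formula and the proof of Lemma 9 give $D^\pm(O_k)=8/k$. Thus $\Lambda=O_2\cup O_3$ has density $4+8/3=20/3$.

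Near each point of $\Lambda$, the function $U_{24}$ is smooth and invariant under a nontrivial rotation about that point. So $\partial U_{24}=0$ on $\Lambda$. Equivalently, with $h=h_{24}$, the function
$$F(z)=\frac{y\,h'(z)-\frac i3h(z)}{(z+i)^2}$$
vanishes on $\Lambda$. It is nonzero and satisfies $\bar\partial^{\,2}F=0$. Since $|h|\le Cy^{-1/3}$, Cauchy's estimate gives $|F|\le Cy^{-1/3}|z+i|^{-2}$. Hence $F\in\mathbf A^2_0$. ∎

## References

[A1] L. D. Abreu, *Super-wavelets versus poly-Bergman spaces*, arXiv:0909.4830; Integral Equations Operator Theory 73 (2012), 177–193.

[A2] L. D. Abreu, *Wavelet frames with Laguerre functions*, C. R. Math. Acad. Sci. Paris 349 (2011), 255–258.

[A3] L. D. Abreu, *Wavelet frames, Bergman spaces and Fourier transforms of Laguerre functions*, arXiv:0704.1487.

[AS] L. D. Abreu and M. Speckbacher, *Affine density, von Neumann dimension and a problem of Perelomov*, arXiv:2012.11314.

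[FP] M. Faulhuber and P. Petersen, *The frame set of the first Hermite function*, arXiv:2609.02610.

[GL] K. Gröchenig and Yu. Lyubarskii, *Gabor (super)frames with Hermite functions*, Math. Ann. 345 (2009), 267–286.

[S1] K. Seip, *Regular sets of sampling and interpolation for weighted Bergman spaces*, Proc. Amer. Math. Soc. 117 (1993), 213–220.

[S2] K. Seip, *Beurling type density theorems in the unit disk*, Invent. Math. 113 (1993), 21–39.
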